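\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the Balka--Elekes theorem\\ on vertically rigid functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balka and Elekes classified the continuous functions $f\colon\R^2\to\R$ whose graph is congruent to the graph of $cf$ for every $c>0$. We give a short, elementary proof of their theorem in its stronger technical form, without assuming the one-variable case. The main point is that, unless the graph is a cylinder, the recession cone of the epigraph has the vertical ray as an orthogonal factor. A separate section extends the classification to all dimensions.
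\end{abstract}

\section{Introduction}

Write $\Gamma(f)\subset\R^{n+1}$ for the graph of $f\colon\R^n\to\R$, and $A\cong B$ if an isometry of the ambient space maps $A$ onto $B$. For $C\subset(0,\infty)$, call $f$ \emph{$C$-rigid} if $\Gamma(cf)\cong\Gamma(f)$ for all $c\in C$. For $C=(0,\infty)$ this is the \emph{vertical rigidity} of Cain, Clark and Rose \cite{CCR}.

\paragraph{Known results.}
Balka and Elekes \cite{BE1} proved Jankovi\'c's conjecture that the continuous vertically rigid functions of one variable are $a+bx$ and $a+be^{kx}$. They needed only an uncountable $C$. Richter \cite{Ri} showed that it suffices for $C$ to generate a dense subgroup of $(0,\infty)$. In two variables the classification is as follows.

\begin{theorem}\label{main}
Let $C\subset(0,\infty)$ be uncountable and unbounded. A continuous function $f\colon\R^2\to\R$ is $C$-rigid if and only if, after a rotation about the $z$-axis, $f(x,y)$ has one of the forms
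\[
a+bx+dy,\qquad a+s(y)e^{kx},\qquad a+be^{kx}+dy,
\]
where $a,b,d,k\in\R$, $k\ne0$, and $s\colon\R\to\R$ is continuous.
\end{theorem}

The case $C=(0,\infty)$ is the Main Theorem of Balka and Elekes \cite{BE2}. Their technical form \cite[Theorem 1.8]{BE2} assumes that $C\cap(r,\infty)$ is uncountable for every $r$, so it too is contained in Theorem~\ref{main}. To our knowledge theirs is the only previous proof, and their problem of treating $n\ge3$ \cite[Problem 1.5]{BE2} has remained open.

\paragraph{What is new.}
Section~\ref{s:proof} is a complete proof of Theorem~\ref{main}. It uses no result on rigid functions, and it proves the one-variable theorem along the way. There are three simplifications.
\begin{itemize}
\item In \cite{BE2} the set of chord directions of the graph is shown to have one of four shapes, using the Jordan curve theorem, semicontinuity and Lebesgue measure, and the shapes are treated in turn. We show instead that one convex cone splits off the vertical ray, which leaves only finitely many possible images of the vertical direction (Steps 2 and 3). We never need to determine the cone.
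\item The three cases for translations in \cite[Section 3]{BE2} are replaced by finding one line in a closed group (Step 4).
\item One formula for the orthogonal cross-section of a cylinder, \eqref{cyl}, replaces the trigonometric Lemma 2.1 of \cite{BE2} and the analysis of rotations in its Case A.
\end{itemize}
The cone argument does not depend on the dimension. In Section~\ref{s:all}, which is not needed for Theorem~\ref{main}, we use it to classify continuous $C$-rigid functions for every $n$ and every uncountable $C$.

Several ideas come from \cite{BE1,BE2}: studying a set of directions as $c\to\infty$, comparing angles when $n=1$, applying the pigeonhole principle to $C$, the oscillation and commutation arguments in Step 4, and reducing cylinders to one variable. Our cone is the cone over the spherical region bounded below by the function $h$ of \cite[Section 4]{BE2}. The recurrence argument in Step 2 and the construction of a line in Step 4 are classical.

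\section{Proof of Theorem \ref{main}}\label{s:proof}

Call $f\colon\R^n\to\R$ \emph{cylindrical} if there are $u\in\R^n\setminus\{0\}$ and $h\in\R$ such that $f(x+tu)=f(x)+th$ for all $x\in\R^n$ and $t\in\R$. For $n=1$ this means that $f$ is affine. For $n=2$ it means that $f(x,y)=g(x)+dy$ after a rotation.

\begin{proposition}\label{prop}
Let $f\colon\R^n\to\R$ be continuous, not cylindrical, and $C$-rigid for an uncountable set $C$. Suppose that $n=1$, or that $n=2$ and $C$ is unbounded. Then there are $a\in\R$, $k\neq0$ and a unit vector $u$ such that
\[
f(x+tu)-a=e^{kt}\,(f(x)-a)\qquad(x\in\R^n,\ t\in\R).
\]
\end{proposition}

\begin{proof}
Let $\nu=(0,1)\in\R^n\times\R$ be the vertical unit vector, and put $D_c(x,z)=(x,cz)$.

\step{Step 1. The cone.}
Define
\[
P=P(f)=\{(u,h)\in\R^n\times\R:\ f(x+tu)\le f(x)+th\ \text{ for all }x\in\R^n,\ t\ge0\}.
\]
This is a closed convex cone containing $\nu$, and $P(cf)=D_cP$. If both $(u,h)$ and $-(u,h)$ lie in $P$, then $f(x+tu)=f(x)+th$ identically. As $f$ is not cylindrical, $P$ is therefore \emph{pointed}: $P\cap(-P)=\{0\}$.

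The complement of $\Gamma(f)$ has two components, $U^+$ above the graph and $U^-$ below it, and
\[
\pm P=\{v:\ U^\pm+tv\subset U^\pm\text{ for all }t\ge0\}.
\]
For each $c\in C$ fix an isometry $\varphi_c$ taking $\Gamma(cf)$ onto $\Gamma(f)$. It takes complementary components to complementary components, so its linear part maps $D_cP$ onto $P$ or $-P$. Multiplying this linear part by $\pm1$, we get an orthogonal map $Q_c$ with
\begin{equation}\label{cong}
Q_cD_cP=P\qquad(c\in C).
\end{equation}

\step{Step 2. The cone splits: $P=P_0\times[0,\infty)$ for some $P_0\subset\R^n$.}

First let $n=1$. If $P$ is a ray, there is nothing to prove. Otherwise $P$ is generated by two independent vectors $v,w$. By \eqref{cong}, the cotangent of the angle of $D_cP$, which is
\[
\frac{v_1w_1+c^2v_2w_2}{c\,|\det(v,w)|},
\]
is constant on $C$. A nonzero polynomial has finitely many roots, so $v_1w_1=v_2w_2=0$. Thus $P$ is a coordinate quadrant containing $\nu$, and it splits.

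Now let $C$ be unbounded. Let $c\to\infty$ along a sequence in $C$ for which $Q_c\nu$ converges to a unit vector $w$. For $(u,h)\in P$, the vectors $c^{-1}Q_cD_c(u,h)=Q_c(u/c,h)$ lie in $P$ and tend to $hw$. So $hw\in P$. Taking $(u,h)=\nu$ gives $w\in P$. Since $P$ is pointed,
\begin{equation}\label{upper}
h\ge0\quad\text{for all }(u,h)\in P.
\end{equation}

It remains to deduce the splitting from \eqref{cong} and \eqref{upper}. Since $D_b(u,h)=(u,h)+(b-1)h\nu$, we have $D_bP\subset P$ for $b\ge1$, and hence $D_bP\supset P$ for $0<b\le1$. Fix $c\in C\setminus\{1\}$. If $A$ is the larger of the cones $P$ and $D_cP$, then the other is $RA\subset A$ with $R$ orthogonal. The orthogonal group is compact, so $R^{m_j}\to I$ for some integers $m_j\ge1$. Every $R^{m_j}A$ lies in the closed set $RA$, so $A\subset RA$. Therefore $D_cP=P$. For $(u,h)\in P$ we get $(u,c^mh)\in P$ for all $m\in\mathbb Z$, and so $(u,0)\in P$. Together with \eqref{upper} and $\nu\in P$, this gives the splitting.

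\step{Step 3. For uncountably many $\lambda>0$ there are an isometry $\phi$ of $\R^n$ and $\beta\in\R$ with}
\begin{equation}\label{fe}
f\circ\phi=\lambda f+\beta .
\end{equation}

Let $K$ be the group of orthogonal maps taking $P$ onto itself. By Step 2, the horizontal and vertical parts of a vector of $P$ lie in $P$. If $\nu=v+w$ with $v,w\in P$, then the horizontal parts of $v$ and $w$ are opposite, so they vanish by pointedness. Thus $\nu$ is not a sum of two linearly independent vectors of $P$, and neither is $Q\nu$ for $Q\in K$. So the horizontal or the vertical part of $Q\nu$ is zero, that is, $Q\nu=\nu$ or $Q\nu\perp\nu$. As $K$ is a group, the orbit $K\nu$ is an orthonormal set. In particular it is finite.

By Step 2, $D_cP=P$ for all $c>0$, so every $Q_c$ lies in $K$. Hence the linear parts of the $\varphi_c$ agree at $\nu$ for all $c$ in some uncountable set $C'\subset C$. Fix $b\in C'$. For $c\in C'$ the linear part of $\varphi_b^{-1}\varphi_c$ fixes $\nu$, so this isometry has the form $(x,z)\mapsto(\phi(x),z+\gamma)$. It takes $\Gamma(cf)$ onto $\Gamma(bf)$, which gives \eqref{fe} with $\lambda=c/b$ and $\beta=\gamma/b$.

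\step{Step 4. Solving the equation.}

Suppose \eqref{fe} holds with $\lambda\ne1$. Then $f\circ\phi^2=\lambda^2f+\text{const}$. If $\phi^2$ had a fixed point, the oscillation $\max f-\min f$ on each closed ball about that point would equal $\lambda^2$ times itself. Then $f$ would be constant, hence cylindrical. So $\phi^2$ preserves orientation and has no fixed point. As $n\le2$, it is a translation. Thus for uncountably many $r\neq 0$ we have an identity
\[
f(x+u_r)=e^rf(x)+\beta_r .
\]
Fix one such value $r_0$, and put $F=f-a$ with $a=\beta_{r_0}/(1-e^{r_0})$. Then $F(x+u_r)=e^rF(x)+\gamma_r$, where $\gamma_{r_0}=0$. Computing $F(x+u_r+u_{r_0})$ in the two possible orders gives $e^{r_0}\gamma_r=\gamma_r$, so every $\gamma_r$ is $0$. Therefore
\[
H=\{(u,r)\in\R^n\times\R:\ F(x+u)=e^rF(x)\text{ for all }x\}
\]
is an uncountable closed subgroup of $\R^{n+1}$. It cannot be discrete, so it contains nonzero vectors $v_j\to0$. We may assume that $v_j/|v_j|$ tends to a unit vector $(u,k)$. For every $t\in\R$,
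\[
t(u,k)=\lim_j\,\bigl\lfloor t/|v_j|\bigr\rfloor\, v_j\in H,
\qquad\text{that is,}\qquad F(x+tu)=e^{kt}F(x).
\]
Here $u\ne0$ because $F\not\equiv0$, and $k\ne0$ because $f$ is not cylindrical. Rescale $(u,k)$ so that $|u|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f(x,y)=g(x)+dy$, then $\Gamma(cf)$ has the equation $z-cdy=cg(x)$. Rotate the $(y,z)$-plane so that $(z-cdy)/\sqrt{1+c^2d^2}$ becomes a coordinate. This shows that
\begin{equation}\label{cyl}
\Gamma(cf)\cong\Gamma(\rho(c)g)\times\R,\qquad \rho(c)=\frac{c}{\sqrt{1+c^2d^2}} .
\end{equation}
The function $\rho$ is positive and strictly increasing on $(0,\infty)$.

\emph{Sufficiency.} All planes are congruent. If $f=a+s(y)e^{kx}$, then
\[
cf(x,y)=f(x+k^{-1}\log c,\,y)+(c-1)a,
\]
so $\Gamma(cf)$ is a translate of $\Gamma(f)$. In the same way, all positive multiples of $g=a+be^{kx}$ have congruent graphs, so \eqref{cyl} settles the third form.

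\emph{Necessity.} If $f$ is not cylindrical, apply Proposition~\ref{prop} and rotate $u$ to $(1,0)$. Then $f(x,y)=a+(f(0,y)-a)e^{kx}$, which is the second form.

Otherwise $f(x,y)=g(x)+dy$ after a rotation. If $g$ is affine, we have the first form. Suppose it is not. Then the last coordinate axis is the only line of translations preserving the cylinder $\Gamma(\rho(c)g)\times\R$. An isometry between two such cylinders must preserve this direction, so it maps orthogonal cross-sections to orthogonal cross-sections. By \eqref{cyl}, $\Gamma(\rho(c)g)\cong\Gamma(\rho(1)g)$ for all $c\in C$. Thus $\rho(1)g$ is rigid for the uncountable set $\rho(C)/\rho(1)$. Proposition~\ref{prop} with $n=1$ gives $g=a+be^{kx}$, and we have the third form.
\end{proof}

\section{Complement: all dimensions and all uncountable sets}\label{s:all}

Here we use two more standard tools. One is the identity theorem for holomorphic functions. The other is Cartan's theorem that a closed subgroup of a Lie group is an embedded Lie subgroup \cite[Theorem 20.12]{Lee}.

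\begin{theorem}\label{all}
Let $n\ge1$ and let $C\subset(0,\infty)$ be uncountable. A continuous $f\colon\R^n\to\R$ is $C$-rigid if and only if it is affine or, after composition with an isometry of $\R^n$,
\[
f(t,w,y)=a+e^{kt}s(e^{-tW}w)+\langle d,y\rangle,\qquad (t,w,y)\in\R\times\R^p\times\R^q.
\]
Here $p,q\ge0$, $1+p+q=n$, $a\in\R$, $k\ne0$, $d\in\R^q$, the function $s\colon\R^p\to\R$ is continuous, and $W$ is a real skew-symmetric $p\times p$ matrix.
\end{theorem}

For $n=2$ we have $W=0$. The resulting forms are preserved by translations and by reflection of the second variable, so the isometry can be taken to be a rotation. Hence ``unbounded'' can be deleted from Theorem~\ref{main}.

\begin{proof}
If $f(x,y)=g(x)+\langle d,y\rangle$ with $y\in\R^q$, the argument for \eqref{cyl} gives
\begin{equation}\label{cyl2}
\Gamma(cf)\cong\Gamma(\rho(c)g)\times\R^q,\qquad \rho(c)=c\big/\sqrt{1+c^2|d|^2}.
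\end{equation}
The function $g(t,w)=a+e^{kt}s(e^{-tW}w)$ satisfies $g(t+\tau,e^{\tau W}w)-a=e^{k\tau}(g(t,w)-a)$ for all $\tau\in\R$, and $e^{\tau W}$ is orthogonal. So $g$ is vertically rigid, and \eqref{cyl2} proves sufficiency. For necessity, let $f$ be $C$-rigid and not affine.

\step{Removing cylindrical directions.}
The subspace $P(f)\cap(-P(f))$ does not contain $\nu$. So it equals $\{(y,\langle d,y\rangle):y\in Y\}$ for a subspace $Y\subset\R^n$ and some $d\in Y$, and $Y\neq\R^n$ because $f$ is not affine. On $Y^\perp\times Y$ we have $f(x,y)=g(x)+\langle d,y\rangle$, where $g$ is not cylindrical. With $q=\dim Y$, the lines of translations preserving the right side of \eqref{cyl2} are exactly those in the factor $\R^q$. As before, congruences pass to orthogonal cross-sections, and $\rho(1)g$ is rigid for an uncountable set. We may therefore assume that $f$ is not cylindrical. Then Step 1 applies.

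\step{Proof of \eqref{upper} for uncountable $C$.}
Let $V$ be the linear span of $P$. Since $\nu\in V$, the map $D_c$ preserves $V$ and has determinant $c$ on it. By \eqref{cong}, $Q_c$ also preserves $V$. For nonzero $v,w$ put $\delta(v,w)=1-\langle v,w\rangle/(|v||w|)\in[0,2]$. Using Lebesgue measure on $V$, define for integers $m\ge1$
\begin{align*}
I_m(c)&=\iint_{D_cP\times D_cP}\delta(v,w)^m e^{-|v|^2-|w|^2}\,dv\,dw\\
&=c^2\iint_{P\times P}\delta(D_cv,D_cw)^m e^{-|D_cv|^2-|D_cw|^2}\,dv\,dw .
\end{align*}
By \eqref{cong}, $I_m(c)=I_m(1)$ for $c\in C$.

For $v=(u,h)$ and $w=(u',h')$ we have $|D_cv|^2=|u|^2+c^2h^2$ and $\langle D_cv,D_cw\rangle=\langle u,u'\rangle+c^2hh'$. On each compact subset of the complex sector $|\arg c|<\pi/4$ there are constants $\varepsilon,M>0$ such that the first expression has real part at least $\varepsilon|v|^2$ and the second has modulus at most $M|v||w|$. With principal square roots, the last integrand is therefore holomorphic in $c$ and locally dominated by a constant times $e^{-\varepsilon(|v|^2+|w|^2)}$. So $I_m$ is holomorphic in the sector. Since $C$ has an accumulation point in $(0,\infty)$, $I_m$ is constant.

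The cone $D_cP$ is the closure of its interior in $V$. Hence for each $c>0$,
\[
\lim_{m\to\infty}I_m(c)^{1/m}=\max\{\delta(v,w):\ v,w\in D_cP\setminus\{0\}\}.
\]
This maximum is thus independent of $c$, and it is less than $2$ because $P$ is closed and pointed. If some $v=(u,h)\in P$ had $h<0$, then $\delta(D_cv,\nu)$ would tend to $2$ as $c\to\infty$. This proves \eqref{upper}.

The last paragraph of Step 2 and all of Step 3 use neither $n\le2$ nor the unboundedness of $C$. So \eqref{fe} holds for uncountably many $\lambda$.

\step{Solving the equation.}
Consider the pairs $(\phi,\alpha)$, where $\phi$ is an isometry of $\R^n$ and $\alpha(z)=\lambda z+\beta$ with $\lambda>0$. They form a Lie group, and those with $f\circ\phi=\alpha\circ f$ form a closed subgroup $G$. By Cartan's theorem, $G$ is a Lie group with countably many components. The homomorphism $\log\lambda$ takes uncountably many values on $G$, so its differential is nonzero. Hence $G$ contains a one-parameter subgroup $(\phi_t,\alpha_t)$ on which $\lambda=e^{kt}$ with $k\ne0$.

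Then $\alpha_t(z)=a+e^{kt}(z-a)$ for some $a$, and $\phi_t$ is the flow of a vector field $x\mapsto Wx+u$ with $W$ skew-symmetric. Moving the origin changes $u$ by an arbitrary element of $\operatorname{im}W=(\ker W)^\perp$, so we may assume $Wu=0$. By the oscillation argument of Step 4, $\phi_1$ has no fixed point, so $u\ne0$. Rescale $t$ so that $|u|=1$. Now $W$ preserves $u^\perp$, and $\phi_t(w)=tu+e^{tW}w$ for $w\in u^\perp$. Therefore
\[
f(tu+e^{tW}w)=a+e^{kt}(f(w)-a)\qquad(t\in\R,\ w\in u^\perp).
\]
This is the required form, with $s=(f-a)|_{u^\perp}$.
\end{proof}

\end{document}
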